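\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\rrl}{\mathbf{rrl}}
\newcommand{\acl}{\mathbf{acl}}
\newcommand{\ext}{\mathbf{ext}}
\newcommand{\opt}{\mathbf{opt}}
\newcommand{\NP}{\mathbf{NP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{frontmatter}

\title{Inapproximability of rectangle rule lists and two-dimensional access control lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rectangle rule list describes a black and white $n\times n$ picture by a sequence of colored axis-parallel rectangles, where each cell takes the color of the first rectangle containing it. Applegate et al.\ (SODA 2007) studied the problem of finding a shortest list and approximated it within a polynomial factor. We prove that no factor $n^{o(1)}$ can be achieved in polynomial time unless Gap-ETH fails, and that achieving a factor $2^{(\log n)^{1-\varepsilon}}$ is $\NP$-hard for every $\varepsilon>0$. Both bounds also hold for access control lists with two prefix fields, for which we know of no earlier hardness result. The proof passes to a window in which few rectangles have a corner, and shows that the order of the remaining ones can evaluate any monotone circuit. We also give a reduction in the opposite direction, and a polylogarithmic approximation with respect to lists that change color a bounded number of times.
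\end{abstract}

\end{frontmatter}

\section{Introduction}

A black and white picture on an $n\times n$ grid can be described by a list of axis-parallel rectangles, each colored black or white. A cell takes the color of the first rectangle of the list that contains it, and it is white if there is none. Such a description is called a \emph{rectangle rule list}. We study the problem of finding a shortest list for a given picture (RRL), as well as its restriction to rectangles defined by binary prefixes (ACL).

Both problems were investigated by Applegate, C\u{a}linescu, Johnson, Karloff, Ligett and Wang~\cite{ACJKLW}, with picture compression and packet filtering as motivation. They showed that RRL is $\NP$-hard and solved the special case in which every rectangle spans the full width or the full height of the picture. From this they derived an $O(\min\{N^{1/3},\mathrm{OPT}^{1/2}\})$-approximation for inputs of size $N$, which extends to ACL with an extra factor depending on the address length. As far as we know, this ratio has not been improved, and even a constant factor had not been excluded.

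Much more is known if only black rectangles are allowed, since the task is then to cover an orthogonal polygon by rectangles. For vertically convex polygons there is a min-max theorem~\cite{CKSS,Gyori}. In general the problem is $\NP$-hard~\cite{CR} and has no approximation scheme unless $\mathbf{P}=\NP$~\cite{BD}, but Kumar and Ramesh~\cite{KR} approximate it within $O(\sqrt{\log n})$. This leaves the question of whether the second color really makes the problem harder, or whether RRL and ACL also have constant or polylogarithmic approximations.

\subsection{Main results}

We answer this question. Neither RRL nor ACL has a polynomial time approximation algorithm with ratio
\begin{enumerate}
\item[(a)] $2^{(\log n)^{1-\varepsilon}}$ for any fixed $\varepsilon>0$, unless $\mathbf{P}=\NP$;
\item[(b)] $n^{1/(\log\log n)^{c}}$ for a certain constant $c$, unless the exponential time hypothesis (ETH) fails;
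\item[(c)] $n^{o(1)}$, unless its gap version (Gap-ETH) fails.
\end{enumerate}
By (c), the polynomial ratio of Applegate et al.\ cannot be replaced by a subpolynomial one. We do not determine the best exponent.

All three bounds come from one reduction. Given a monotone circuit, we build a picture of polynomial size. The length of its shortest list is, up to a known scaling and a factor of $40$, the least number of true inputs that satisfy the circuit.

\subsection{Access control lists}

A router decides whether to forward a packet by looking for the first rule in its access control list that matches the packet. In the two-field model, a rule consists of a prefix of the source address, a prefix of the destination address, and one of two actions. A pair of prefixes is a rectangle, so shortening the list without changing its behavior is the problem ACL.

With one field the problem can be solved exactly~\cite{DKVZ}, and with two fields there is an exact algorithm for lists whose rules do not cross~\cite{SSW}. General lists are usually compressed by heuristics~\cite{LMT,DLT}. We are not aware of a previous proof that the two-field problem is $\NP$-hard, even to solve exactly. Our bounds hold when the picture is given explicitly. They also hold for an algorithm that may use arbitrary rectangles while competing only against lists of prefix rules.

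\subsection{Additional results for circuits and for lists with few layers}

We show that RRL in turn reduces to the circuit problem. The two problems are therefore equally hard to approximate, up to a polynomial change in the size of the instance. We also show that a polylogarithmic ratio is possible if the benchmark is the shortest list that changes color a bounded number of times.

\subsection{Relation with other works}

The method has a parallel in the work of Soto and Telha~\cite{ST} on bicolored rectangular families. Their idea is to reduce a problem on rectangles to the case in which all intersections are \emph{corner-free}. In that case the rectangles cross each other, and what remains is a problem about an order. They use this to obtain an algorithm, whereas we force a corner-free situation and encode a hard problem in the order. Section~\ref{sec:discussion} describes this resemblance and the ideas that we borrow.

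\section{Preliminaries}

We write $0$ for white and $1$ for black. Logarithms are in base $2$. As usual, approximation ratios are nondecreasing functions that can be computed in polynomial time.

\subsection{Pictures and rule lists}

A \emph{picture} is a matrix $P\in\{0,1\}^{a\times b}$, and its positions are \emph{cells}. A \emph{rectangle} is a set $I\times J$, where $I$ is an interval of rows and $J$ is an interval of columns. Its \emph{corners} are the at most four cells whose row is an end of $I$ and whose column is an end of $J$. A \emph{line} is a full row or a full column, and a \emph{strip} is a rectangle that is a union of lines.

A \emph{rule} is a rectangle with a color. A list of rules \emph{draws} $P$ if every black cell lies in some rule, and every cell that lies in some rule has the color of the first one containing it. We denote by $\rrl(P)$ the length of a shortest list drawing $P$. Appending white rows and columns to $P$ does not change this number.

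Following~\cite{ACJKLW}, we build lists from the front. A cell is \emph{settled} once it lies in a rule that has been listed, and a new rule is \emph{legal} if all of its unsettled cells have its color. A list draws $P$ if and only if each of its rules is legal and all black cells end up settled.

Our lower bound uses the following obstruction.

\begin{lemma}\label{lem:obstruction}
Let $U$ be a set of cells of $P$ containing a black cell. If every rule of a list that meets $U$ contains both a black and a white cell of $U$, then the list does not draw $P$.
\end{lemma}
\begin{proof}
If no rule meets $U$, then a black cell lies in no rule. Otherwise, the first rule that meets $U$ is not legal.
\end{proof}

Suppose now that $P$ is an $n\times n$ picture with $n=2^w$ and $w\geq1$, and index its rows and columns by $\{0,\dots,n-1\}$. A \emph{prefix rectangle} is a product of two intervals of the form $\{i2^j,\dots,(i+1)2^j-1\}$. Let $\acl(P)$ be the length of a shortest list of prefix rectangles drawing $P$. Every interval is a union of at most $2w$ intervals of this form. Replacing each rule by the resulting pieces gives
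\begin{equation}\label{eq:prefix}
\rrl(P)\leq\acl(P)\leq 4w^2\,\rrl(P).
\end{equation}

\subsection{Monotone circuits}

A \emph{monotone circuit} $C$ consists of $s$ \emph{nodes}, which are \emph{inputs} or \emph{gates}, listed with the inputs first. Each gate $g$ has two nonempty sets $D_0(g)$ and $D_1(g)$ of earlier nodes. It is true if all nodes of $D_0(g)$ are true or all nodes of $D_1(g)$ are true. Conjunctions and binary disjunctions are special cases. One gate $o$ is the \emph{output}.

A set $S$ of inputs \emph{satisfies} $C$ if $o$ is true when exactly the inputs in $S$ are true. We denote by $\opt(C)$ the least size of such a set. The set of all inputs satisfies $C$ and the empty set does not, so $1\leq\opt(C)\leq s$.

We use two known hardness results. The first was proved for monotone formulas, which are a special case of circuits.

\begin{theorem}[Dinur and Safra~\cite{DS}]\label{thm:DS}
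For every $\varepsilon>0$ it is $\NP$-hard, given $C$ and $k$, to distinguish between $\opt(C)\leq k$ and $\opt(C)>k\,2^{(\log s)^{1-\varepsilon}}$.
\end{theorem}

For the second, call a graph \emph{$(k,\delta)$-sparse} if every set of $k$ vertices spans at most $\delta\binom k2$ edges.

\begin{theorem}[Manurangsi~\cite{Manurangsi}]\label{thm:M}
Consider the task of distinguishing, given a graph on $m$ vertices and an integer $k$, whether the graph has a clique of size $k$ or is $(k,\delta)$-sparse.
\begin{enumerate}
\item[(i)] There is a constant $c_0>0$ such that, assuming ETH, the task has no polynomial time algorithm for $\delta=m^{-1/(\log\log m)^{c_0}}$.
\item[(ii)] For every function $f=o(1)$, assuming Gap-ETH, the task has no polynomial time algorithm for $\delta=m^{-f(m)}$.
\end{enumerate}
\end{theorem}

\section{Corner-free windows and strips}\label{sec:corner}

In this section we show that strips can be treated as if they had no cost. The reason is that a rectangle with no corner in a window looks like a strip from inside that window.

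\begin{proposition}\label{prop:strip}
Let $R$ and $Q$ be intersecting rectangles. If no corner of $R$ lies in $Q$, then $R\cap Q$ is a strip of $Q$.
\end{proposition}
\begin{proof}
Write $R=I\times J$ and $Q=I'\times J'$. Since $I$ meets $I'$, either $I\supseteq I'$ or an end of $I$ lies in $I'$. The same holds for $J$ and $J'$. If neither containment holds, then a corner of $R$ lies in $Q$.
\end{proof}

Let $\ext(P)$ be the least number of rules that are not strips, over all lists drawing $P$. For a positive integer $M$, let $P^{(M)}$ be the picture formed by an $M\times M$ array of copies of $P$. We call these copies \emph{windows}. They are pairwise disjoint, so a short list has too few corners to hit all of them many times.

\begin{theorem}\label{thm:periodic}
Let $P$ be an $a\times b$ picture. Then
\[
\rrl(P^{(M)})\leq M^2\,\ext(P)+M(a+b).
\]
Conversely, any list of length $k$ drawing $P^{(M)}$ can be turned in polynomial time into a list drawing $P$ in which at most $4k/M^2$ rules are not strips.
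\end{theorem}
\begin{proof}
Take a list attaining $\ext(P)$. Replace each strip by its lines, and keep only the first occurrence of each line. The list still draws $P$, and its strips are now at most $a+b$ lines.

Next, replace each line by the $M$ corresponding lines of $P^{(M)}$, and each other rule by its $M^2$ copies, without changing the order. Every window sees the list that draws $P$. This proves the inequality.

For the converse, the $k$ rules have at most $4k$ corners in total, counted with multiplicity. Hence there is a window $Q$ in which at most $4k/M^2$ rules have a corner. Intersect all rules with $Q$ and discard the empty ones. The resulting list draws $P$, and by Proposition~\ref{prop:strip} every rule with no corner in $Q$ has become a strip.
\end{proof}

\section{A picture that evaluates a monotone circuit}\label{sec:construction}

We now construct a picture $P_C$ for which $\ext(P_C)$ is proportional to $\opt(C)$, up to a constant factor.

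The construction rests on a simple fact. A block of alternating black and white rows can be settled by one rule as soon as either all of its black rows or all of its white rows are settled. This gives a disjunction. A row becomes legal only when all of its cells of the other color are settled, and this gives a conjunction.

Fix a circuit $C$ with $s$ nodes and put $t=s^2$ and $T=s^3$. For each input $x$ define
\[
D_0(x)=D_1(x)=\{o\}.
\]
This convention does not affect the evaluation of $C$. In the picture, it makes every input wait for the output. Note that $g\notin D_0(g)\cup D_1(g)$ for every node $g$.

The rows and columns of $P_C$ are divided into consecutive \emph{bands}, and each band into \emph{pairs} of consecutive lines.
\begin{itemize}
\item Each node $g$ has a row band, consisting of $t$ pairs if $g$ is an input and of $T$ pairs if $g$ is a gate. Each pair has one row of \emph{type} $1$ and one of type $0$.
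\item Each node $h$ has two adjacent column bands $(h,0)$ and $(h,1)$, consisting of $T$ pairs each. Each pair has one \emph{active} and one \emph{passive} column.
\end{itemize}
Thus $P_C$ has at most $2s^4$ rows and exactly $4s^4$ columns. The \emph{block} $B(g;h,c)$ is the intersection of the row band of $g$ with the column band $(h,c)$. There are three kinds of blocks.
\begin{itemize}
\item If $h=g$, it is an \emph{own block} of $g$. The color of each cell is the type of its row.
\item If $h\in D_c(g)$, it is a \emph{link block}. Cells in active columns have color $c$. The color of each cell in a passive column is the type of its row.
\item Otherwise it is an \emph{idle block}, and all of its cells are white.
\end{itemize}
The two own blocks of a node form a rectangle. Table~\ref{tab:gate} shows one pair of rows of a gate.

\begin{table}[ht]
\centering
\begin{tabular}{l|cc|cc|cc}
 & \multicolumn{2}{c|}{$B(g;h,0)$} & \multicolumn{2}{c|}{$B(g;h',1)$} & \multicolumn{2}{c}{$B(g;g,c)$}\\
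 & active & passive & active & passive & active & passive\\ \hline
type $1$ & 0 & 1 & 1 & 1 & 1 & 1\\
type $0$ & 0 & 0 & 1 & 0 & 0 & 0
\end{tabular}
\caption{A gate $g$ with $D_0(g)=\{h\}$ and $D_1(g)=\{h'\}$. Rows of type $1$ wait for the active columns of $(h,0)$, and rows of type $0$ wait for those of $(h',1)$.}\label{tab:gate}
\end{table}

\subsection{Drawing the picture}

\begin{lemma}\label{lem:upper}
$\ext(P_C)\leq 4t\,\opt(C)$.
\end{lemma}
\begin{proof}
Let $S$ be a smallest set satisfying $C$. To \emph{release} a node $g$ means to append, for $c=0,1$, every active column of $(g,c)$ as a rule of color $c$. These rules are legal whenever all idle blocks and both own blocks of $g$ are settled. Indeed, the remaining cells of such a column lie in link blocks, where they have color $c$.

We build the list in four steps.

\emph{Step 1.} Append a white rule for each idle block.

\emph{Step 2.} For each $x\in S$, cover the two own blocks of $x$ by $2t$ rules, one for each row and colored by its type. Then release $x$.

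\emph{Step 3.} Repeat the following as long as there are an unreleased node $g$ and a color $c$ such that all nodes of $D_c(g)$ have been released.
\begin{itemize}
\item Append each row of type $1-c$ in the band of $g$, as a rule of color $1-c$. Outside the idle blocks, the only cells of color $c$ in such a row lie in active columns of bands $(h,c)$ with $h\in D_c(g)$. These cells are settled, so the rule is legal.
\item Append one rule of color $c$ covering the two own blocks of $g$. It is legal because their unsettled cells lie in rows of type $c$.
\item Release $g$.
\end{itemize}
At the end of this step every node has been released. To see this, use induction along the order of the circuit to conclude that all nodes that are true under $S$ are released. In particular $o$ is released. Since $D_0(x)=\{o\}$, so is every input $x$. A second induction shows that every gate is released.

\emph{Step 4.} Append every row, colored by its type. All idle blocks, own blocks and active columns are settled by now. The unsettled cells therefore lie in passive columns of link blocks, and these rules are legal.

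All cells are settled, so the list draws $P_C$. Step~1 uses at most $2s^2-2s$ rules. Apart from lines, Step~2 uses $2t|S|$ rules, Step~3 at most $s$, and Step~4 none. Since $t=s^2$ and $|S|\geq1$, the total is at most $2t+2t|S|\leq4t|S|$.
\end{proof}

\subsection{Bounds for $\ext(P_C)$}

For the lower bound we select $2\times2$ squares that no rule can cut, except for strips, and apply Lemma~\ref{lem:obstruction} to their union.

\begin{lemma}\label{lem:lower}
Given a list drawing $P_C$ in which $k$ rules are not strips, one can find in polynomial time a set of at most $2k/t$ inputs that satisfies $C$.
\end{lemma}
\begin{proof}
If $2k\geq T$, then $2k/t\geq s$ and we return all inputs. Assume that $2k<T$.

Call a pair of rows \emph{split} if some rule $I\times J$ that is not a strip has exactly one of the two rows in $I$. Define split pairs of columns in the same way, using $J$. Each rule splits at most two pairs of rows and at most two pairs of columns. Hence every column band, and the row band of every gate, contains a pair that is not split.

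Let $S$ be the set of inputs for which all $t$ pairs of rows are split. Then $|S|\leq2k/t$, and it remains to show that $S$ satisfies $C$.

Suppose it does not, and let $Z$ be the set of nodes that are false under $S$. Then $o\in Z$, and
\begin{equation}\label{eq:false}
D_c(g)\cap Z\neq\emptyset\qquad\text{for all } g\in Z \text{ and } c\in\{0,1\}.
\end{equation}
For a gate this is the definition of being false, and for an input it follows from $o\in Z$.

For each $g\in Z$, choose a pair that is not split in the row band of $g$ and in each of its two column bands. This is also possible when $g$ is an input, because then $g\notin S$. In each own block or link block $B(g;h,c)$ with $g,h\in Z$, the chosen rows and columns determine a $2\times2$ square, which we call a \emph{sample}. Let $U$ be the union of all samples.

The passive column of a sample contains both colors. In particular, $U$ contains a black cell. We claim that every rule meeting $U$ contains cells of $U$ of both colors.

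A rule that is not a strip splits none of the chosen pairs. If it meets a sample, then it contains the whole sample, and the claim holds.

A strip that meets $U$ contains a line that meets $U$, so it suffices to consider lines.
\begin{itemize}
\item A column meeting $U$ is a chosen column of a band $(h,c)$ with $h\in Z$. It passes through the sample of the own block $B(h;h,c)$, where it contains both colors.
\item A row meeting $U$ is a chosen row in the band of some $g\in Z$. Let $c$ be its type. It has cells of color $c$ in the sample of $B(g;g,0)$. By~\eqref{eq:false} there is a node $h\in D_{1-c}(g)\cap Z$. The row meets the active column of the sample of $B(g;h,1-c)$ in a cell of color $1-c$.
\end{itemize}
This proves the claim. By Lemma~\ref{lem:obstruction} the list does not draw $P_C$, a contradiction.
\end{proof}

Combining the two lemmas with Section~\ref{sec:corner} gives the reduction.

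\begin{theorem}\label{thm:reduction}
Let $C$ be a monotone circuit with $s$ nodes and let $\lambda=36s^6$. One can construct in polynomial time an $n\times n$ picture $P$, where $n$ is a power of two and $24s^6\leq n<48s^6$, such that
\[
\tfrac18\lambda\,\opt(C)\leq\rrl(P)\leq5\lambda\,\opt(C).
\]
Moreover, from any list of length $k$ drawing $P$ one can find in polynomial time a set of at most $8k/\lambda$ inputs that satisfies $C$.
\end{theorem}
\begin{proof}
Let $M=6s^2$, so that $M^2t=\lambda$. The picture $P_C^{(M)}$ has at most $12s^6$ rows and exactly $24s^6$ columns. Pad it with white lines to the smallest square whose side is a power of two, and call the result $P$. By Theorem~\ref{thm:periodic} and Lemma~\ref{lem:upper},
\[
\rrl(P)\leq4M^2t\,\opt(C)+6Ms^4=4\lambda\,\opt(C)+\lambda\leq5\lambda\,\opt(C).
\]
A list of length $k$ drawing $P$ restricts to a list drawing $P_C^{(M)}$. Theorem~\ref{thm:periodic} and Lemma~\ref{lem:lower} then give a satisfying set of size at most $8k/(M^2t)=8k/\lambda$. This also proves the lower bound on $\rrl(P)$.
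\end{proof}

\section{Approximability of RRL and ACL}

We say that an algorithm has \emph{weak ratio} $\rho$ if, for every $n\times n$ picture $P$ with $n$ a power of two, it returns a list of arbitrary rectangles that draws $P$ and has length at most $\rho(n)\,\acl(P)$. A $\rho$-approximation for ACL has weak ratio $\rho$. By~\eqref{eq:prefix}, so does a $\rho$-approximation for RRL.

\subsection{Hardness of approximation}

\begin{theorem}\label{thm:main}
There is no polynomial time algorithm with weak ratio
\begin{enumerate}
\item[(a)] $2^{(\log n)^{1-\varepsilon}}$ for any fixed $0<\varepsilon<1$, unless $\mathbf{P}=\NP$;
\item[(b)] $n^{1/(\log\log n)^{c_0+1}}$, with $c_0$ as in Theorem~\ref{thm:M}, unless ETH fails;
\item[(c)] $n^{o(1)}$, unless Gap-ETH fails.
\end{enumerate}
Furthermore, deciding whether $\acl(P)$ is at most a given number is $\NP$-complete.
\end{theorem}
\begin{proof}
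Run an algorithm with weak ratio $\rho$ on the picture of Theorem~\ref{thm:reduction}. By~\eqref{eq:prefix}, the list it returns has length at most $20\lambda(\log n)^2\rho(n)\,\opt(C)$. We obtain a satisfying set of size at most $r\cdot\opt(C)$, where
\begin{equation}\label{eq:r}
r=160(\log n)^2\rho(n).
\end{equation}

For (a), the bound $n<48s^6$ gives $r\leq2^{(\log s)^{1-\varepsilon/2}}$ for all large $s$. The claim follows from Theorem~\ref{thm:DS}.

The same gap proves the last assertion. In the two cases of Theorem~\ref{thm:DS} with $\varepsilon=1/2$ we have, respectively,
\[
\acl(P)\leq20\lambda(\log n)^2k\qquad\text{and}\qquad\acl(P)>\tfrac18\lambda k\,2^{\sqrt{\log s}}.
\]
These ranges are disjoint for large $s$. Membership in $\NP$ is clear.

For (b) and (c), let $G$ be a graph on $m$ vertices, let $2\leq k\leq m$, and put $K=\binom k2$. We may assume that $G$ has at least $K$ edges, since otherwise it has no clique of size $k$.

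Build a circuit $C$ whose inputs are the vertices of $G$. For the $i$-th edge, let the gate $e_i$ be the conjunction of its two ends. For $1\leq j\leq\min\{i,K\}$ add a gate
\[
\tau_{i,j}=\tau_{i-1,j}\vee(\tau_{i-1,j-1}\wedge e_i),
\]
where $\tau_{i-1,j}$ is omitted if $j=i$ and $\tau_{i-1,j-1}$ is omitted if $j=1$. Then $\tau_{i,j}$ is true exactly when the true vertices span at least $j$ of the first $i$ edges. The output is $\tau_{|E(G)|,K}$. We have $m\leq s\leq m^4$, and hence $m\leq n<48m^{24}$.

If $G$ has a clique of size $k$, then $\opt(C)\leq k$. Suppose instead that $G$ is $(k,\delta)$-sparse and that a set of $\ell$ vertices satisfies $C$. This set spans at least $K$ edges, so $\ell\geq k$. A random subset of $k$ of its vertices spans on average at least $K\,k(k-1)/(\ell(\ell-1))$ edges. Therefore
\[
\delta\geq\frac{k(k-1)}{\ell(\ell-1)}\geq\frac{k^2}{2\ell^2},
\qquad\text{that is,}\qquad \ell\geq\frac{k}{\sqrt{2\delta}}.
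\]
It follows that the algorithm distinguishes the two cases whenever $r<1/\sqrt{2\delta}$.

In case (b), equation~\eqref{eq:r} gives $r=m^{O(1/(\log\log m)^{c_0+1})}$. For large $m$ this is smaller than $1/\sqrt{2\delta}$ with $\delta$ as in Theorem~\ref{thm:M}(i).

In case (c), let $r^*(m)$ be the value of~\eqref{eq:r} at $48m^{24}$, so that $r\leq r^*(m)=m^{o(1)}$. The choice $\delta=1/(4r^*(m)^2)$ has the form $m^{-f(m)}$ with $f=o(1)$, and it satisfies $r<1/\sqrt{2\delta}$. Now apply Theorem~\ref{thm:M}(ii).
\end{proof}

\subsection{From pictures to circuits}

The next result shows that no stronger hardness can be proved for RRL without also proving it for circuits, apart from a polynomial change of size.

\begin{proposition}\label{prop:converse}
Given an $n\times n$ picture $P$ with a black cell, one can construct in polynomial time a monotone circuit $C$ with $O(n^8)$ nodes and $\opt(C)=\rrl(P)$. Every satisfying set can be turned in polynomial time into a list drawing $P$ that is no longer than the size of the set.
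\end{proposition}
\begin{proof}
There is an input $z_R$ for each of the $O(n^4)$ rules $R$. Let $W(R)$ be the set of cells of $R$ whose color differs from that of $R$. Let $\mathcal{F}(p)$ be the set of rules that contain the cell $p$ and have its color. For $1\leq i\leq n^2$ define
\[
v_{R,i}=z_R\wedge\bigwedge_{p\in W(R)}u_{p,i-1},
\qquad
u_{p,i}=\bigvee_{R\in\mathcal{F}(p)}v_{R,i},
\]
where $u_{p,0}$ is false. The output is the conjunction of $u_{p,n^2}$ over all black cells $p$. After removing constant terms and expanding the disjunctions, we have $O(n^8)$ nodes. By induction, $v_{R,i}$ and $u_{p,i}$ are nondecreasing in $i$.

Given a satisfying set, list the rules $R$ for which $v_{R,n^2}$ is true, in order of the first $i$ for which $v_{R,i}$ is true. Each cell of $W(R)$ lies in a rule that is listed before $R$. So all rules are legal, and all black cells are settled.

Conversely, a shortest list has at most $n^2$ rules. Make exactly their inputs true. If $R$ is the $i$-th rule, then every $p\in W(R)$ lies in an earlier rule of $\mathcal{F}(p)$. By induction $v_{R,i}$ is true, and hence so is the output.
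\end{proof}

\subsection{Lists with few layers}

A list has \emph{$d$ layers} if it is a concatenation of $d$ possibly empty lists, each using a single color. Let $\rrl_d(P)$ be the length of a shortest list with $d$ layers that draws $P$.

\begin{theorem}\label{thm:layers}
Let $P$ be an $n\times n$ picture with $n=2^w\geq2$, let $d\geq1$, and put $\Delta=d(w+1)^2$. In time polynomial in $n$ and $d$ one can find a list of prefix rules that draws $P$ and has length at most $4w^2\Delta^d\,\rrl_d(P)$.
\end{theorem}
\begin{proof}
We keep the notation $W(R)$ and $\mathcal{F}(p)$, now restricted to prefix rules. Introduce a variable $y_{R,i}\geq0$ for each prefix rule $R$ and each $1\leq i\leq d$. Minimize the sum of the variables subject to
\begin{align*}
\sum_{j\leq d}\ \sum_{R'\in\mathcal{F}(p)}y_{R',j}&\geq1 &&\text{for every black cell }p,\\
\sum_{j<i}\ \sum_{R'\in\mathcal{F}(p)}y_{R',j}&\geq y_{R,i} &&\text{for all }R,\ i\text{ and }p\in W(R).
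\end{align*}
A list of prefix rules with $d$ layers that draws $P$ gives a feasible $0/1$ solution. Splitting rules into prefix rectangles preserves layers, so the optimum is at most $4w^2\,\rrl_d(P)$.

Take an optimal solution and keep the pairs $(R,i)$ with $y_{R,i}\geq\Delta^{i-d-1}$. List their rules by increasing $i$. Every kept variable is at least $\Delta^{-d}$, which gives the bound on the length.

Each cell lies in $(w+1)^2$ prefix rectangles, so every sum above has at most $\Delta$ terms. For a black cell, some term is at least $1/\Delta$ and is therefore kept. If $(R,i)$ is kept and $p\in W(R)$, then some $y_{R',j}$ with $j<i$ and $R'\in\mathcal{F}(p)$ is at least $\Delta^{i-d-2}\geq\Delta^{j-d-1}$, and it is kept as well. Thus all rules are legal and all black cells are settled.
\end{proof}

\section{Discussion}\label{sec:discussion}

Soto and Telha~\cite{ST} call an intersection of two rectangles corner-free when neither has a vertex in the interior of the other. They observe that a family with only such intersections is described by a partial order. They then reduce the independent set and hitting set problems for bicolored rectangular families to this case, where Dilworth's theorem applies. Their min-max theorem extends those of Chaiken et al.~\cite{CKSS} and Gy\H{o}ri~\cite{Gyori} on covering convex pictures by black rectangles, and it also follows from a theorem of Frank and Jord\'an~\cite{FJ}.

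Our proof also passes to a corner-free case. Proposition~\ref{prop:strip} resembles a one-sided form of their observation. The count in Theorem~\ref{thm:periodic} is the easy inequality between disjoint rectangles and the points that hit them, with windows as rectangles and corners of rules as points. Lemma~\ref{lem:lower} repeats the same step on a smaller scale. The outcome is different because the order left on the strips is now chosen by the list, and a single rule placed over a striped block lets that order express a disjunction.

The closest earlier work is that of Applegate et al.~\cite{ACJKLW}. The view of a list as a process that removes rectangles is theirs. So is the study of pictures that can be drawn with strips alone, for which a $2\times2$ checkerboard submatrix is the basic obstruction. Lemma~\ref{lem:obstruction} is a general form of that obstruction. Their approximation algorithm also cuts a picture into parts that can be drawn with strips, while Theorem~\ref{thm:periodic} uses such parts to prove hardness.

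Minimum satisfying assignments of monotone circuits were studied by Alekhnovich et al.~\cite{ABMP}. Goldwasser and Motwani~\cite{GM} connected the equivalent AND/OR scheduling problems with the geometric task of removing parts from an assembly. Feeding the output back to the inputs, as our convention $D_c(x)=\{o\}$ does, is a device from Chen's hardness proof for target set selection~\cite{Chen}. The new ingredient here is the realization of a circuit by a two-colored planar picture.

Two questions remain. First, Theorem~\ref{thm:main}(c) does not exclude an $n^\varepsilon$-approximation for every fixed $\varepsilon>0$, with a running time whose exponent depends on $\varepsilon$. By Theorem~\ref{thm:reduction} and Proposition~\ref{prop:converse}, such algorithms exist for RRL if and only if they exist for monotone circuits. Second, Theorem~\ref{thm:layers} shows that our hardness needs an unbounded number of layers. In particular, our results do not decide whether covering by black rectangles, the case of a single layer, has a constant factor approximation.

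\end{document}
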